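\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linesnumbered,lined,boxed,noend]{algorithm2e}
\usepackage{indentfirst}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tin}{\textnormal{tree-}\alpha}
\newcommand{\tmu}{\textnormal{tree-}\mu}
\newcommand{\dec}[1]{\textnormal{\textsc{$#1$-Decomposable}}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{0.92\textwidth}{%
#1\\[3pt]\textit{Input:} #2\\\textit{Problem:} #3}}\end{center}}
\setlist[enumerate]{itemsep=0pt,topsep=3pt}

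\title{Recognizing Graphs of Small Tree-Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The tree-independence number of Yolov (SODA 2018) and Dallard, Milani\v{c}, and \v{S}torgel (JCTB 2024) is a common generalization of treewidth and chordality.
Deciding whether it is at most $k$ is easy for $k=1$, and Dallard et al.\ (ICALP 2024) proved NP-completeness for every fixed $k\geq 4$, leaving $k=2$ and $k=3$ open.
We settle both cases.
First, we show that the problem is NP-complete for $k=3$.
This also raises the inapproximability threshold for XP algorithms from $5/4$ to $4/3$.
Our main result is a polynomial-time algorithm for $k=2$, which also returns a decomposition when one exists.
Although the graphs in question can have exponentially many relevant separators, we prove that all of them can be generated, by sliding across a clique, from a family of polynomial size.
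The same dichotomy follows for induced matching treewidth.
\end{abstract}

\section{Introduction}

In 2018, Yolov studied tree decompositions whose bags may be large but contain no large independent set~\cite{yolov}.
Dallard, Milani\v{c}, and \v{S}torgel arrived at the same idea independently and named the resulting parameter the \emph{tree-independence number}~\cite{dms}.
It exceeds the treewidth by at most one, and it equals 1 exactly on chordal graphs.
When it is bounded, \textsc{Maximum Weight Independent Set} can be solved in polynomial time~\cite{dms,yolov}, as can a wide range of problems asking for a sparse induced subgraph~\cite{lima}.
The parameter has since been the subject of much structural work (see e.g.~\cite{chudnovsky}), and it is the model for more general measures such as \emph{induced matching treewidth}~\cite{lima,yolov} and \emph{induced packing treewidth}~\cite{nikabadi}.

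We are concerned with recognizing the graphs of tree-independence number at most $k$.
The closest earlier work is due to Dallard, Fomin, Golovach, Korhonen, and Milani\v{c}~\cite{dfgkm}.
They gave an 8-approximation running in time $2^{O(k^2)}n^{O(k)}$, and they proved that exact recognition is NP-complete for every fixed $k\geq4$.
They left open the cases $k=2$ and $k=3$, and to our knowledge neither has been resolved since.
The same two cases were open for induced matching treewidth~\cite{lima}.
Neighboring parameters suggest that both should be hard, since it is NP-complete to recognize generalized hypertree width 2~\cite{gottlob}, mim-width 2, and sim-width 1~\cite{dupre}.

In this paper, we show that the boundary lies between the two open cases.
Recognition is NP-complete for $k=3$, but it can be done in polynomial time for $k=2$.
Both statements carry over to induced matching treewidth.

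We treat the tree-independence number as an ordering problem, using prefix orders as Breen-McKay, Lavallee, and Sullivan did for the generalized coloring numbers~\cite{bls}.
They prove hardness at a constant threshold by reading a truth assignment from the positions of literal vertices, using large sets of twins to keep the rest of the order in place.
They analyze their greedy algorithm by taking the first vertex of an optimal order that has not yet been handled and cutting paths off where they leave the prefix before it.
Our reduction also uses literal vertices and twins, and an argument like the second appears in our analysis of a greedy procedure that locates one clique of an unknown separator (Lemmas~\ref{lem:truncate} and~\ref{lem:frames}).

An exact algorithm needs more, because two cliques joined by a perfect matching already have exponentially many minimal separators of independence number 2.
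Our main structural result (Lemma~\ref{lem:tracks}) says that this is essentially the only source of such growth.
Every partial solution that matters arises from one of polynomially many base solutions by eliminating some vertices of a single clique, and the permitted choices of these vertices are described by a 2-CNF formula.
We combine this with dynamic programming in the style of Bouchitt\'e and Todinca~\cite{bt} and with iterative compression~\cite{rsv}.
The use of supersets in place of the exact bags is in the spirit of the container method~\cite{containers}.

\section{Preliminaries}

Graphs are finite and simple, and $n$ is the number of vertices of $G=(V,E)$.
We identify a set $X\subseteq V$ with the subgraph it induces and write $\alpha(X)$ for its independence number in $G$.
The set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$.
Two sets \emph{touch} if they intersect or are joined by an edge.
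Connected sets are nonempty, while cliques may be empty.
A \emph{triangulation} of $G$ is a chordal supergraph on the same vertices, and it is \emph{minimal} if its edge set is inclusion-minimal.

\begin{definition}
The \textbf{tree-independence number} $\tin(G)$ is the least $k$ such that $G$ has a tree decomposition with $\alpha(\beta)\leq k$ for every bag $\beta$.
Equivalently, it is the least $k$ such that $G$ has a triangulation in which every clique $Q$ satisfies $\alpha(Q)\leq k$.
\end{definition}

\problembox{\dec{k}}{a graph $G$.}{is $\tin(G)\leq k$?}

For fixed $k$ this problem is in NP.
As in~\cite{bls}, we describe partial solutions by orders in which only some of the vertices have been placed.

\begin{definition}\label{def:order}
A \textbf{prefix order} on $X\subseteq V$ is a total order $\sigma$ of $X$, where the vertices outside $X$ are regarded as coming later.
For $u\in X$, let $M_\sigma(u)$ be the component of $\{w\in X: w\leq_\sigma u\}$ that contains $u$.
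The \textbf{bag} of $u$ is $B_\sigma(u)=\{u\}\cup N(M_\sigma(u))$.
\end{definition}

Apart from $u$ itself, $B_\sigma(u)$ is the set of vertices that are $n$-reachable from $u$ in the sense of~\cite{bls}.
We drop the subscript when $\sigma$ is clear.
The following facts are immediate.
For (b), note that $B(u)$ contains the neighborhood of $M(u)\setminus\{u\}$.

\begin{observation}\label{obs:basic}
Let $\sigma$ be a prefix order on $X$, and let $a,u\in X$.
\begin{enumerate}[label=(\alph*)]
\item If $a\leq_\sigma u$ and $a,u$ are equal or adjacent, then $a\in M(u)$. If $a\in M(u)$, then $M(a)\subseteq M(u)$. If $p\in B(u)\cap X$, then $M(u)\subseteq M(p)$.
\item A connected set that touches $M(u)$ and is not contained in $M(u)\setminus\{u\}$ meets $B(u)$.
\item $B(u)$ depends only on the restriction of $\sigma$ to the component of $X$ containing $u$. If $X$ is connected and $x$ is its last vertex, then $B(x)=N(X)\cup\{x\}$.
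\end{enumerate}
\end{observation}

We rely on three classical results about triangulations and separators.

\begin{lemma}[\cite{rtl}]\label{lem:peo}
For any total order of $V$, turning all bags into cliques gives a triangulation of $G$, each clique of which lies in a bag.
Conversely, if $Q$ is a clique of a triangulation $H$ of $G$, then some total order of $V$ ends with the vertices of $Q$ and has only cliques of $H$ as bags.
\end{lemma}

In particular, $\tin(G)=\min_\sigma\max_u\alpha(B_\sigma(u))$, where $\sigma$ ranges over the total orders of $V$.

\begin{lemma}[\cite{bt}]\label{lem:pmc}
Let $\Omega$ be a maximal clique of a minimal triangulation of $G$.
Then no component $C$ of $G-\Omega$ has $N(C)=\Omega$, and any two vertices of $\Omega$ that are nonadjacent in $G$ lie in $N(C)$ for some component $C$ of $G-\Omega$.
\end{lemma}

A \emph{clique minimal separator} is a clique $Q$ such that at least two components of $G-Q$ have neighborhood $Q$.

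\begin{lemma}[see~\cite{berry}]\label{lem:cliquesep}
A graph has at most $n$ clique minimal separators, and they can be listed in polynomial time.
\end{lemma}

Our reduction starts from the following NP-complete problem~\cite{karp}.

\problembox{\textsc{3-SAT}}{a CNF formula $\varphi$ with variables $x_1,\dots,x_p$ and clauses $c_1,\dots,c_m$, each consisting of three literals.}{is $\varphi$ satisfiable?}

\section{Computational Complexity}

Dallard et al.~\cite{dfgkm} proved that \dec{k} is NP-hard for $k\geq4$.
Here we give a single reduction that works for every $k\geq3$.
Fix such a $k$, and read the superscripts $h$ below modulo 3.

\begin{definition}\label{def:reduction}
For an instance $\varphi$ of \textsc{3-SAT}, the graph $G(\varphi)$ is built as follows.
\begin{enumerate}
\item The set $U$ consists of a \emph{gate} $g$ and a \emph{clause pair} $a_i^h,b_i^h$ for each clause $c_i$ and each $h\in\{1,2,3\}$. All edges inside $U$ are present except those within a clause pair.
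\item The set $W$ consists of a vertex $s_i^h$ for each $i$ and $h$, and a \emph{literal pair} $v_j,v_j'$ (standing for $x_j$ and $\overline{x}_j$) for each variable. All edges inside $W$ are present except those within a literal pair.
\item Join $a_i^h$ to the vertex of the $h$th literal of $c_i$, join $b_i^h$ to $s_i^{h+1}$, and join $g$ to every $s_i^h$.
\item The \emph{tests} are the independent triples $\{a_i^h,b_i^h,s_i^h\}$ and $\{g,v_j,v_j'\}$. For each test $F$, add an independent set $Z_F$ of $k-2$ vertices. Join it completely to $(U\cup W)\setminus F$ and to $Z_{F'}$ for all tests $F'\neq F$. Let $Z=\bigcup_F Z_F$.
\item Add $k+1$ \emph{pins} with neighborhood $U\cup Z$ and $k+1$ pins with neighborhood $W\cup Z$.
\end{enumerate}
\end{definition}

The pins force $Z$ into every bag between $U$ and $W$, so no bag can contain a test.
The true literals are those that enter a bag before the gate is eliminated.
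Each clause pair must lose a member before the gate is eliminated, and it can do so either by using its literal or by waiting for the next pair of the same clause.
The three pairs cannot all wait for one another.
Disjunctive waiting conditions of this kind are familiar from scheduling~\cite{andor}.
We first turn a satisfying assignment into an order.

\begin{lemma}\label{lem:forward}
If $\varphi$ is satisfiable, then $\tin(G(\varphi))\leq k$.
\end{lemma}

\begin{proof}
Call $X\subseteq U\cup W$ \emph{safe} if it contains no test and does not contain both a clause pair and a literal pair.
If $X$ is safe, then $\alpha(X\cup Z)\leq k$.
Indeed, an independent subset that meets $Z_F$ lies in $Z_F\cup(F\cap X)$, which has at most $k$ vertices, and an independent subset of $X$ has at most 3.
Both $U$ and $W$ are safe.

Fix a satisfying assignment and order the vertices as follows.
The pins come first.
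Next, for each clause $c_i$ in turn, choose a position $h$ holding a true literal and append $a_i^h,b_i^{h-1},b_i^{h-2}$ in this order.
Then append $g$, the rest of $U$, and finally $W\cup Z$.

The bag of a pin is $U\cup Z$ or $W\cup Z$ together with a vertex adjacent to all of that set.
The bag of a vertex of $W\cup Z$ lies in $W\cup Z$.
The bag of $u\in U$ lies in $X_u\cup Z$, where $X_u$ consists of the vertices of $U$ from $u$ onward and the vertices of $W$ with a neighbor in $U$ no later than $u$.
It remains to see that $X_u$ is safe.

If $u$ comes after $g$, then $X_u$ contains neither $g$ nor a clause pair, so it is safe.
Otherwise, all literal vertices in $X_u$ are true, so $X_u$ contains no literal pair.
Consider a clause $c_i$ with chosen position $h$.
The first neighbors in $U$ of $s_i^h$, $s_i^{h-1}$, and $s_i^{h-2}$ are $b_i^{h-1}$, $b_i^{h-2}$, and $g$ respectively.
These come strictly after $a_i^h$, $b_i^{h-1}$, and $b_i^{h-2}$ respectively, so $X_u$ contains none of the three tests of $c_i$.
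\end{proof}

For the converse, we read an assignment from the neighborhood of the gate.
The nesting argument below goes back to Yannakakis~\cite{yannakakis}.

\begin{lemma}\label{lem:backward}
If $\tin(G(\varphi))\leq k$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $H$ be a triangulation of $G(\varphi)$ with $\alpha(Q)\leq k$ for all cliques $Q$ of $H$.
In a chordal graph, the common neighbors of two nonadjacent vertices form a clique.
No $k+1$ pins form a clique of $H$, so $U\cup Z$ and $W\cup Z$ are cliques of $H$.
Hence no test $F$ is a triangle of $H$, as otherwise the independent set $F\cup Z_F$ of size $k+1$ would be a clique of $H$.

For $u\in U$, let $W(u)=N_H(u)\cap W$.
Since $H$ has no induced 4-cycle, these sets are totally ordered by inclusion.
The set $W(g)$ contains no literal pair, so some assignment makes all literals in $W(g)$ true.

Fix a clause $c_i$, and choose $u$ among its six vertices $a_i^h,b_i^h$ so that $W(u)$ is smallest.
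For each $h$, the vertex $s_i^h$ is missing from $W(a_i^h)$ or from $W(b_i^h)$, and thus from $W(u)$.
Because $s_i^{h+1}\in W(b_i^h)$, we must have $u=a_i^h$ for some $h$.
Also $s_i^1\in W(g)\setminus W(u)$, and so $W(u)\subseteq W(g)$.
Therefore the $h$th literal of $c_i$ is true.
\end{proof}

\begin{theorem}\label{thm:hard}
\dec{k} is NP-complete for every fixed $k\geq3$.
\end{theorem}

\begin{proof}
The graph $G(\varphi)$ can be built in polynomial time, so the claim follows from Lemmas~\ref{lem:forward} and~\ref{lem:backward}.
\end{proof}

Taking $k=3$ improves on the bound $5/4$ that follows from~\cite{dfgkm}.

\begin{corollary}
Let $c<4/3$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm running in time $n^{f(k)}$, for any function $f$, can distinguish $\tin(G)\leq k$ from $\tin(G)>ck$.
\end{corollary}

\section{Recognizing Tree-Independence Number Two}

In this section, we show that \dec{2} is solvable in polynomial time.
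We describe the algorithm first and then prove the structural lemmas that it depends on.

\begin{definition}
A set $X$ is \textbf{light} if $\alpha(X)\leq2$.
A prefix order is \textbf{good} if all of its bags are light, and $X$ is \textbf{feasible} if there is a good prefix order on $X$.
\end{definition}

Thus $\tin(G)\leq2$ if and only if $V$ is feasible.
By Observation~\ref{obs:basic}(c), a set is feasible if and only if all of its components are.
We will often use that if $S\cup\{x\}$ is light and $x\notin S$, then $S\setminus N(x)$ is a clique.

\begin{definition}
A \textbf{block} is a connected set $C$ such that some component $D$ of $G-N[C]$ has $N(D)=N(C)$.
We say that $D$ is \textbf{opposite} to $C$.
The block is \textbf{guarded} if some opposite component contains a vertex $y$ such that $N(C)\cup\{y\}$ is light.
\end{definition}

\subsection{The Algorithm}

For disjoint sets $T,L\subseteq V$ and a vertex $u\notin T$, let $R_{T,L}(u)$ be the set of vertices of $T$ that are joined to $u$ by a path with no internal vertex in $T\cup L$.
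For a set of vertices, we take the union of these sets.

\begin{definition}\label{def:frame}
A \textbf{frame} is a triple $(x,T,K)$, where $K$ is a clique, $T\subseteq V\setminus K$, and $x\in V\setminus T$.
Within a frame we write $R=R_{T,K}$.
The \textbf{pieces} are the components of $G-(T\cup K)$.
For nonempty $A\subseteq K$, let $C(A)$ be the union of $A$ and all pieces with a neighbor in $A$.

The frame also defines a digraph on $K$, with loops allowed.
It has an arc $a\to a'$ if there are $z\in N(x)\cap T$ and $r\in R(a')$ such that $\{a,z,r\}$ is an independent triple.
\end{definition}

The set $C(A)$ is connected, and since $K$ is a clique,
\begin{equation}\label{eq:nbhd}
N(C(A))=(K\setminus A)\cup R(A).
\end{equation}
Informally, $a\to a'$ says that $a$ should be eliminated before $a'$.
We call $A\subseteq K$ \emph{closed} if $a\to a'$ and $a'\in A$ imply $a\in A$.
Loops count as directed cycles.

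\begin{definition}\label{def:track}
A \textbf{track} $(x,T,K,A^0)$ is a frame together with a nonempty closed set $A^0\subseteq K$.
A set $A$ with $A^0\subseteq A\subseteq K$ is \textbf{regular} if no vertex of $A\setminus A^0$ lies on a directed cycle and $R(A)\setminus N(x)$ is a clique.
The \textbf{parts} of $A$ are $C(A^0)$ and the pieces that have a neighbor in $A$ but none in $A^0$.
\end{definition}

\begin{lemma}\label{lem:slide}
Let $A$ be regular for a track, and suppose that $N(C(A))$ is light.
Then every part of $A$ has a light neighborhood.
Moreover, from good orders on all parts, a good order on $C(A)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
If $A=A^0$ there is nothing to prove.
Otherwise, list $A\setminus A^0$ as $a_1,\dots,a_\ell$ so that $a_j\to a_h$ implies $j<h$.
Let $A^i=A^0\cup\{a_1,\dots,a_i\}$ and
\[ Y_i=\{a_i\}\cup N(C(A^i))=(K\setminus A^{i-1})\cup R(A^i). \]
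Suppose that $Y_i$ contains an independent triple.
The triple is not contained in the light set $(K\setminus A)\cup R(A)$, and it has at most one vertex in $K$.
So it consists of some $a_j$ with $j\geq i$ and two vertices of $R(A^i)$.
By regularity, one of these two lies in $N(x)$, and hence $a_j\to a'$ for some $a'\in A^i$.
As $A^0$ is closed, $a'=a_h$ with $h\leq i\leq j$, contrary to the choice of the list.
Thus every $Y_i$ is light.

Now $N(C(A^0))\subseteq Y_1$.
Any other part $P$ has $N(P)\subseteq Y_i$, where $a_i$ is the first vertex of the list with a neighbor in $P$.
Finally, no two parts touch.
Concatenating their good orders and appending $a_1,\dots,a_\ell$ gives an order on $C(A)$ in which $a_i$ has bag $Y_i$, and this order is good.
\end{proof}

Algorithm~\ref{alg:main} performs one step of iterative compression: it receives a good order $\tau$ of the graph $G-v$.
It uses a family $\mathcal T$ of $O(n^9)$ tracks, which is constructed in Lemma~\ref{lem:tracks}, and it \emph{marks} sets that it has found to be feasible.
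We call a set $X$ \emph{derivable} if $N(X)$ is light and $X=C(A)$ for a track in $\mathcal T$ and a regular set $A$ whose parts are all marked.
This can be tested in polynomial time, because $A$ must equal $K\cap X$.

To handle a set $C$, the algorithm guesses a set $O$ and $q\leq2$ tracks $(x_i,T_i,K_i,A_i^0)$ with $K_i\subseteq O$.
Writing $C_i(\cdot)$ for the operator of the $i$th track, it looks for sets $A_i\subseteq K_i$ with the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item Each $A_i$ is regular for the $i$th track, and its parts are marked.
\item $C_i(A_i)\subseteq C$, $\;C_i(A_i)\cap O=A_i$, and $N(C_i(A_i))\subseteq O$.
\item If $q=2$, then $C_1(A_1)$ and $C_2(A_2)$ do not touch.
\item $O\setminus\bigcup_i A_i$ is light.
\end{enumerate}

\begin{algorithm}[t]
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{a graph $G$, a vertex $v$, and a good order $\tau$ of the graph $G-v$.}
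\Output{a family of marked sets, each with a good order.}
\BlankLine
compute the family $\mathcal T$ of Lemma~\ref{lem:tracks}\;
$\mathcal M\leftarrow$ the components of $G-v$, and the sets $C(A^0)$ and pieces of all tracks in $\mathcal T$\;
\For{$C\in\mathcal M$ in order of nondecreasing size}{
  \For{each bag $\beta$ of $\tau$, each list of $q\leq2$ tracks from $\mathcal T$, and each union $P$ of at most two pieces of these tracks}{
    $O\leftarrow N(C)\cup\big((\beta\cap C)\setminus P\big)\cup\bigcup_{i=1}^q\big(K_i\cup(N(x_i)\cap T_i)\big)$\;
    \If{there are sets $A_i$ satisfying \textnormal{(S1)--(S4)}}{
      choose any such sets, and let $\Omega\leftarrow O\setminus\bigcup_iA_i$\;
      \If{$N(C)\subseteq\Omega\subseteq N[C]$ and each component of $C\setminus\Omega$ is marked or derivable}{
        mark $C$\;
      }
    }
  }
}
\caption{Compress($G,v,\tau$)}
\label{alg:main}
\end{algorithm}

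\begin{lemma}\label{lem:sound}
Algorithm~\ref{alg:main} runs in polynomial time and finds a good order on every set that it marks.
\end{lemma}

\begin{proof}
There are polynomially many iterations, so for the running time it suffices to express (S1)--(S4) in 2-CNF~\cite{apt}.
We use one variable for each statement $a\in A_i$ with $a\in K_i$.
The requirement $A_i^0\subseteq A_i$ gives unit clauses, and we give up if $C_i(A_i^0)$ is unmarked.
Both $C_i(A)$ and $R(A)$ are unions over the elements of $A$.
Hence the remaining requirements in (S1)--(S3) only exclude single vertices or pairs of vertices; for the last condition of (S2) we use~\eqref{eq:nbhd} and $K_i\subseteq O$.
If $q=2$, then (S3) prevents a vertex of $K_1\cap K_2$ from lying in $A_1\cup A_2$, since $A_1$ and $A_2$ are nonempty and $K_1,K_2$ are cliques.
We set the variables of such vertices to false.
An independent triple in $O$ has at most one vertex in each $K_i$, so (S4) gives one clause with at most two literals for each such triple.

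Suppose that $C$ gets marked.
By induction and Lemma~\ref{lem:slide}, we have good orders on the components of $C\setminus\Omega$.
Concatenate them and append $C\cap\Omega$ in any order.
The bags of the appended vertices lie in $\Omega$, which is light by (S4).
\end{proof}

\subsection{Every Guarded Block Has a Frame}

Let $C$ be a block with opposite component $D$.
A pair $(T,L)$ of disjoint sets \emph{encloses} $(C,D)$ if
\[ T\cap C=\emptyset,\qquad T\cap D\neq\emptyset,\qquad L\subseteq N[C],\qquad N(C)\subseteq T\cup L. \]
The second part of the next lemma resembles the path truncation argument of~\cite{bls}.

\begin{lemma}\label{lem:truncate}
Suppose that $(T,L)$ encloses $(C,D)$, and let $R=R_{T,L}$.
\begin{enumerate}[label=(\alph*)]
\item $R(u)\subseteq N(C)$ for every $u\in C$, whereas $R(w)$ meets $D$ for every $w\in L\setminus C$.
\item Let $\sigma$ be a prefix order on $C$, and let $u\in C$, $a\in M(u)$, and $r\in R(a)$.
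Then there is $t\in B(u)\setminus L$ such that either $t=r$, or $t\in C$ and $r\in R(t)$.
In both cases, $r\in R(w)$ for every neighbor $w\notin T$ of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path witnessing $r\in R(u)$ for $u\in C$ has no internal vertex in $N(C)$ and ends outside $C$.
So $r\in N(C)$, and all other vertices of the path lie in $C$.
A vertex $w\in L\setminus C$ lies in $N(C)$ and thus has a neighbor in $D$.
As $D$ is connected, avoids $L$, and meets $T$, we can walk from $w$ through $D$ until we first meet $T$.
This proves (a).

For (b), take a path witnessing $r\in R(a)$ and delete $a$.
What remains is connected, touches $M(u)$, and contains $r\notin C$.
By Observation~\ref{obs:basic}(b), it contains a vertex $t\in B(u)$.
The subpath from $t$ to $r$ gives all of the claims.
\end{proof}

We now find an enclosing pair whose second set is a clique.
The main step is a greedy procedure which cannot get stuck before its first mistake, and whose first mistake reveals the clique.

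\begin{lemma}\label{lem:frames}
One can compute in polynomial time a family of $O(n^4)$ frames with the following property.
For every guarded block $C$ and every good order $\sigma$ on $C$ with last vertex $x$, the family contains a frame $(x,T,K)$ such that $K\cap C\neq\emptyset$ and $(T,K)$ encloses $(C,D)$ for some opposite component $D$.
\end{lemma}

\begin{proof}
Let $S=N(C)$, and let $D$ and $y\in D$ witness that $C$ is guarded.
The sets $S\cup\{x\}$ and $S\cup\{y\}$ are light, so $S\setminus N(x)$ and $S\setminus N(y)$ are cliques.

We try all choices of $x$ and $y$, and for each we record $O(n^2)$ pairs $(T,K)$ of disjoint sets with $K$ a clique.
For the correct choice, one of them will satisfy
\begin{equation}\label{eq:pair}
y\in T,\qquad T\cap C=\emptyset,\qquad S\subseteq T\cup K.
\end{equation}
This is enough.
If $K$ meets $C$, then $K\subseteq N[C]$ and $(x,T,K)$ is the desired frame, and otherwise $(x,T\cup K,\{x\})$ is.
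We output both triples for each recorded pair, discarding those that are not frames.

Let $S^*=(S\cap N(y))\setminus N(x)$ and $\theta=|S^*|$.
For a vertex $u$, let $d(u)=|(N(u)\cap N(y))\setminus N(x)|$.
If $u\in C$, then $N(u)\cap N(y)\subseteq S$, and so $d(u)\leq\theta$.
If $w\in S\setminus(N(x)\cup N(y))$, then $w$ is adjacent to all of $S^*$, and so $d(w)\geq\theta$.

First, suppose that $d(w)=\theta$ for some $w\in S\setminus(N(x)\cup N(y))$.
Then $S\cap N(y)$ equals $S_0=N(y)\cap(N(x)\cup N(w))$, and $S\setminus S_0$ is a clique minimal separator of $G-S_0$.
For every vertex $w$ and every clique minimal separator $Q$ of the corresponding graph $G-S_0$, we record $(S_0\cup Q\cup\{y\},\emptyset)$.
By Lemma~\ref{lem:cliquesep} these are $O(n^2)$ pairs, and one of them satisfies~\eqref{eq:pair}.

Now suppose that there is no such $w$.
We try all values of $\theta$ and put
\[ T_0=N[y]\cup\{u:d(u)>\theta\},\qquad L=N(x)\setminus T_0,\qquad R=R_{T_0,L}. \]
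For the correct value, $(T_0,L)$ encloses $(C,D)$, and $S\cap L\subseteq S\setminus N(y)$ is a clique.
For $U\subseteq T_0$, let $L_U=\{a\in L:R(a)\not\subseteq U\}$.
By Lemma~\ref{lem:truncate}(a), we have $S\cap L\subseteq L_U$ whenever $U\subseteq S$.

Start with $U=\emptyset$ and repeat the following step for as long as possible.
Find $a\in L_U$ and $r\in R(a)\setminus U$ such that
\[ K=\{a'\in L_U\cap N(a):r\notin R(a')\} \]
is a clique, record the pair $(T_0\cup\{a'\in L:r\in R(a')\},K)$, and add $r$ to $U$.
There are at most $n$ steps.
At the end, record $(T_0\cup L_U,\emptyset)$.

Suppose that some step selects $r\notin S$, and consider the first such step.
By Lemma~\ref{lem:truncate}(a), no vertex $a'$ with $r\in R(a')$ lies in $C$.
In particular $a\in S\cap L$.
Since $U\subseteq S$ at the start of this step, $S\cap L\subseteq L_U\cap N[a]$.
So the pair recorded in this step satisfies~\eqref{eq:pair}.

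Otherwise, $U\subseteq S$ at the end.
The last pair then satisfies~\eqref{eq:pair} provided that $L_U\cap C=\emptyset$.
Assume not.
Let $a$ be the $\sigma$-first vertex of $L_U\cap C$, and choose $r\in R(a)\setminus U$.
By the choice of $a$, we have $L_U\cap N(a)\subseteq B(a)$.
Lemma~\ref{lem:truncate}(b) with $u=a$ gives $t\in B(a)\setminus L$ with no neighbor in the set $K$ defined by $a$ and $r$.
As $B(a)$ is light, $K$ is a clique.
Hence another step was possible, a contradiction.
\end{proof}

\subsection{Every Feasible Guarded Block Lies on a Track}

Next, we shrink a block to a base that is specified by a constant number of vertices.
This amounts to postponing some vertices of $K$, and the following notion identifies vertices that can be postponed.
Given a prefix order on $C$, call $a\in C$ \emph{free} if $a$ is adjacent to every $p\in C\setminus\{a\}$ with $a\in M(p)$.

\begin{lemma}\label{lem:restrict}
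Let $\sigma$ be a good order on $C$, and let $X\subseteq C$.
If $N(X)$ is light and $N(X)\cap C$ is a clique of free vertices, then the restriction of $\sigma$ to $X$ is good.
\end{lemma}

\begin{proof}
Let $\sigma'$ be the restriction, and let $u\in X$.
Since $M_{\sigma'}(u)\subseteq M_\sigma(u)$, every vertex of $B_{\sigma'}(u)\setminus B_\sigma(u)$ lies in $M_\sigma(u)$.
Such a vertex is not in $X$, as it would then belong to $M_{\sigma'}(u)$.
So it lies in $N(X)\cap C$.

Suppose that $B_{\sigma'}(u)$ contains an independent triple.
Because $B_\sigma(u)$ is light and $N(X)\cap C$ is a clique, the triple consists of a free vertex $a\in M_\sigma(u)\cap N(X)$ and two vertices of $B_\sigma(u)$.
If one of these two, say $p$, were in $C$, then $a\in M_\sigma(u)\subseteq M_\sigma(p)$ would be adjacent to $p$.
Hence both lie outside $C$, and so they lie in $N(X)$.
The whole triple is then in $N(X)$, a contradiction.
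\end{proof}

\begin{lemma}\label{lem:tracks}
One can compute in polynomial time a family $\mathcal T$ of $O(n^9)$ tracks with the following property.
For every guarded block $C$ and every good order $\sigma$ on $C$ with last vertex $x$, there are a track $(x,T,K,A^0)\in\mathcal T$ and a regular set $A$ such that $C=C(A)$ and every part of $A$ is a feasible block.
\end{lemma}

\begin{proof}
Take a frame $(x,T,K)$ from Lemma~\ref{lem:frames}, vertices $u_1,\dots,u_4\notin T$, and an integer $\theta$ with $-1\leq\theta\leq n$.
Define
\[ \Theta=\{a\in K\setminus N(u_1):|R(a)\setminus R(u_1)|\leq\theta\}. \]
Let $U$ be the smallest subset of $T$ that contains $R(\{u_1,\dots,u_4\}\cup\Theta)$ and obeys the following rule: if $\{a,z,r\}$ is an independent triple with $a\in K$, $z\in N(x)\cap T$, and $r\in U$, then $R(a)\subseteq U$.
The set
\[ A^0=\{a\in K:R(a)\subseteq U\} \]
is closed.
If it is nonempty, we put $(x,T,K,A^0)$ in $\mathcal T$.
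This gives $O(n^9)$ tracks.

Now fix $C$ and $\sigma$, and let $(x,T,K)$ and $D$ be as in Lemma~\ref{lem:frames}.
Put $S=N(C)$ and $A=K\cap C$.
The set $C(A)$ is connected, meets $C$, and avoids $S$, while its neighborhood avoids $C$ by~\eqref{eq:nbhd}.
So $C=C(A)$.
By Lemma~\ref{lem:truncate}(a), $A=\{a\in K:R(a)\subseteq S\}$.

Since $N(x)\cap T\subseteq S$ and $S$ is light, a vertex $a\in K$ that forms an independent triple with some $z\in N(x)\cap T$ and $r\in S$ must lie in $A$.
Thus $A$ is closed, and $S\cap T$ obeys the rule defining $U$.
We will choose $u_1,\dots,u_4\in C$ and $\theta$ so that $\Theta\subseteq A$.
It then follows that $U\subseteq S$ and $A^0\subseteq A$.
Unless specified otherwise below, $u_i=x$ and $\theta=-1$.

\smallskip\noindent
\emph{Step 1: we choose $u_1$, $u_2$, and $\theta$ so that $A^0$ contains all non-free vertices of $A$.}
Suppose that $A$ has non-free vertices, and let $a^*$ be the last of them.
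As $A$ is a clique, they all lie in $M(a^*)$.
Choose $p\in C\setminus\{a^*\}$ nonadjacent to $a^*$ with $a^*\in M(p)$.
Note that $p\notin K$.
We use the following fact twice.
\begin{quote}
$(\ast)$ Suppose that $a^*\in M(u)$ and that $B(u)$ contains both $p$ and a vertex $w\in K\setminus N(p)$.
Then $R(a)\subseteq R(p)\cup R(w)$ for every non-free $a\in A$.
\end{quote}
To prove it, note that $a\in M(a^*)\subseteq M(u)$.
For $r\in R(a)$, let $t\in B(u)\setminus K$ be given by Lemma~\ref{lem:truncate}(b).
Since $B(u)$ is light, either $t=p$ or $t$ is adjacent to $p$ or $w$.
In each case $r\in R(p)\cup R(w)$.

If $p\in B(a^*)$, then by $(\ast)$ with $u=w=a^*$ it suffices to take $u_1=p$ and $u_2=a^*$.

Otherwise $p$, which comes after $a^*$, has no neighbor in $M(a^*)$.
So all non-free vertices of $A$ lie in $K\setminus N(p)$.
Take $u_1=p$, and let $\theta$ be the maximum of $|R(a)\setminus R(p)|$ over these vertices $a$.
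They then all belong to $\Theta$, and hence to $A^0$.
To see that $\Theta\subseteq A$, let $w\in K\setminus(A\cup N(p))$.
Then $w\notin C$ is adjacent to $a^*\in M(p)$, so $w\in B(p)$.
By $(\ast)$ with $u=p$, we get $R(a)\setminus R(p)\subseteq R(w)\setminus R(p)$ for each non-free $a\in A$.
The inclusion is strict, because $R(w)$ meets $D$ while $R(a)$ and $R(p)$ lie in $S$.
Hence $w\notin\Theta$.

\smallskip\noindent
\emph{Step 2: we choose $u_3$ so that $A^0$ contains all vertices of $A$ on directed cycles.}
Consider the strong components of the digraph that contain a directed cycle and meet $A$.
They lie in $A$, because $A$ is closed.
Those with a non-free vertex lie in $A^0$, by Step~1 and because $A^0$ is closed.
We claim that any two of the others are joined by an arc.

Let $a<_\sigma b$ be the last vertices of two such components.
There is an arc $b\to b'$ inside the component of $b$, witnessed by some $z\in N(x)\cap T$ and $r\in R(b')$.
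Both $a$ and $b'$ lie in $M(b)$.
Apply Lemma~\ref{lem:truncate}(b) to $b'\in M(b)$ and $r$, obtaining $t\in B(b)\setminus K$.
If $t$ is adjacent to $a$, then $r\in R(a)$, and so $b\to a$.
Otherwise $t\notin C$, since $t\in C$ would give $a\in M(b)\subseteq M(t)$, and $a$ is free.
So $t=r$, and $r$ is nonadjacent to $a$.
The light bag $B(b)$ contains $b$ and $r$, so it does not contain $z$.
As $z\notin C$, this means that $z$ has no neighbor in $M(b)$.
Hence $\{a,z,r\}$ is independent, and $a\to b'$.
This proves the claim.

If there are any such components, then by the claim one of them is reachable from all the others.
We choose $u_3$ in that one.
Then $u_3\in A^0$, and all of these components lie in the closed set $A^0$.

\smallskip\noindent
\emph{Step 3: we choose $u_4$ and examine the parts.}
Let $u_4\in A$ maximize $|R(u_4)|$.
Then $u_4\in A^0$, so we have a track in $\mathcal T$.
The set $R(A)\setminus N(x)\subseteq S\setminus N(x)$ is a clique, so $A$ is regular by Step~2.
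By Lemma~\ref{lem:slide}, every part $X$ of $A$ has a light neighborhood.
Also $N(X)\cap C\subseteq A\setminus A^0$, which is a clique of free vertices by Step~1.
So $X$ is feasible by Lemma~\ref{lem:restrict}.
It remains to show that the parts are blocks.

Let $D^0$ be the component of $G-N[C(A^0)]$ containing $D$.
The vertices of $N(C(A^0))$ that lie in $S$ have a neighbor in $D$.
Any other vertex $a$ of $N(C(A^0))$ lies in $A\setminus A^0$, so there is $r\in R(a)\setminus U$.
Take a path witnessing $r\in R(a)$.
Its interior, if nonempty, lies in a piece with no neighbor in $A^0$, since $r\notin R(A^0)$.
The vertex $r\in S$ has a neighbor in $D$, so the whole path except $a$ lies in $D^0$.
Thus $D^0$ is opposite to $C(A^0)$.

Finally, let $P$ be any other part, and let $a\in A\setminus A^0$ have a neighbor in $P$.
Then $N(P)\cap T\subseteq R(a)$.
We have $R(a)\neq R(u_4)$ and $|R(a)|\leq|R(u_4)|$, so some $r\in R(u_4)$ lies outside $N(P)$.
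The set $C(A^0)\cup\{r\}\cup D$ is connected and avoids $N[P]$.
Each vertex of $N(P)$ has a neighbor in this set, as it lies either in $K\setminus A^0$ or in $S$.
Hence $P$ is a block.
\end{proof}

\subsection{2-Decomposable is in P}

It remains to show that the algorithm finds a suitable set $\Omega$ for each feasible block.
A suitable set exists by the theory of minimal triangulations.

\begin{lemma}\label{lem:top}
Let $C$ be a feasible block.
There is a light set $\Omega$ with $N(C)\subsetneq\Omega\subseteq N[C]$ such that
\begin{enumerate}[label=(\alph*)]
\item every component of $C\setminus\Omega$ is a feasible guarded block, and
\item any two nonadjacent vertices of $\Omega\cap C$ lie in $N(C')$ for some component $C'$ of $C\setminus\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=N(C)$, and let $D$ be opposite to $C$.
Obtain $G'$ from $G[N[C]]$ by turning $S$ into a clique.
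A good order on $C$ followed by $S$ is a total order of $G'$ whose bags are light in $G$.
By Lemma~\ref{lem:peo}, $G'$ has a triangulation, and hence a minimal triangulation $H$, whose cliques are light in $G$.
Let $\Omega$ be a maximal clique of $H$ containing $S$.
The components of $G'-\Omega$ are those of $C\setminus\Omega$, and they have the same neighborhoods in $G'$ as in $G$.
Lemma~\ref{lem:pmc} gives (b), and it shows that $\Omega\neq S$.
By Lemma~\ref{lem:peo}, some order of $G'$ ends with $\Omega$ and has only cliques of $H$ as bags.
So $C\setminus\Omega$ is feasible.

Let $C'$ be a component of $C\setminus\Omega$.
By Lemma~\ref{lem:pmc} there is $y\in\Omega\setminus N(C')$, and $N(C')\cup\{y\}\subseteq\Omega$ is light.
Let $u\in N(C')$.
By Lemma~\ref{lem:pmc} again, either $u$ and $y$ are adjacent in $G$, or both lie in $S=N(D)$, or both lie in $N(C'')$ for a component $C''\neq C'$ of $C\setminus\Omega$.
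In each case, $u$ has a neighbor in the component of $G-N[C']$ containing $y$.
Thus $C'$ is a guarded block.
\end{proof}

The set $C\setminus\Omega$ can have many components.
We use the order $\tau$ to show that only two of them have to be guessed, by the standard argument that some bag meets every member of a bramble~\cite{st}.

\begin{lemma}\label{lem:complete}
Algorithm~\ref{alg:main} marks every feasible block $C\in\mathcal M$ with $v\notin C$.
\end{lemma}

\begin{proof}
We use induction on $|C|$.
Let $\Omega^*$ be given by Lemma~\ref{lem:top}.
For each component $C'$ of $C\setminus\Omega^*$, fix a good order on $C'$, and let $x(C')$ be its last vertex.
Lemma~\ref{lem:tracks} gives a track with first entry $x(C')$ and a regular set $A$ with $C'=C(A)$.
The parts of $A$ are feasible blocks in $\mathcal M$ that avoid $v$ and are smaller than $C$, so they have been marked by the time $C$ is processed.
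In particular, $C'$ is derivable.

For $u\in\Omega^*\cap C$, let $Y_u$ be the union of $\{u\}$ and all components $C'$ such that $x(C')$ is adjacent to $u$.
These are connected subsets of $C$, and we claim that any two of them touch.
If $u$ and $w$ are nonadjacent, then both lie in some $N(C')$.
Since $N(C')\cup\{x(C')\}$ is light, $x(C')$ is adjacent to one of them, say $u$.
Then $C'\subseteq Y_u$ contains a neighbor of $w$, as required.

Choose the set $Y_u$ whose $\tau$-last vertex $t$ is earliest, and let $\beta=B_\tau(t)$, computed in $G-v$.
Then $Y_u\subseteq M_\tau(t)$, and so $\beta$ meets every $Y_w$ by Observation~\ref{obs:basic}(b).
As $\beta$ is light, it meets at most two components of $C\setminus\Omega^*$.
Call them $C_1^*,\dots,C_q^*$, and let $(x_i,T_i,K_i,A_i^0)$ and $A_i^*$ be their tracks and regular sets.
Every vertex of $\Omega^*\cap C$ lies in $\beta$ or is adjacent to some $x_i$.

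The set $\bigcup_i(C_i^*\setminus A_i^*)$ is a union of pieces, no two of which touch.
At most two of these pieces meet $\beta$, and we let $P$ be their union.
Consider the iteration of the algorithm with this $\beta$, these tracks, and this $P$.
We claim that
\begin{equation}\label{eq:O}
O=\Omega^*\cup\bigcup_iA_i^*.
\end{equation}
The sets $N(C)$, $K_i\setminus A_i^*$, and $N(x_i)\cap T_i$ lie in $\Omega^*$, and $(\beta\cap C)\setminus P$ lies in the right-hand side by the choice of $P$.
Conversely, $A_i^*\subseteq K_i\subseteq O$ and $\Omega^*\setminus C=N(C)\subseteq O$.
A vertex of $\Omega^*\cap C$ either lies in $(\beta\cap C)\setminus P$, or it lies in $N(x_i)\cap N(C_i^*)\subseteq K_i\cup(N(x_i)\cap T_i)$ for some $i$.
This proves~\eqref{eq:O}.

By~\eqref{eq:O}, the sets $A_i^*$ satisfy (S1)--(S4).
The algorithm therefore finds some solution $(A_i)$, possibly a different one, and sets $\Omega=O\setminus\bigcup_iA_i$.
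Since $A_i\subseteq C$ and $O\subseteq N[C]$, we have $N(C)\subseteq\Omega\subseteq N[C]$.
By (S2) and (S3), each $C_i(A_i)$ is a component of $C\setminus\Omega$, and it is derivable by (S1) and (S4).

Any other component $X$ of $C\setminus\Omega$ avoids $O$ and has $N(X)\subseteq\Omega\subseteq O$, so it is a component of $C\setminus O$.
By~\eqref{eq:O}, there are two possibilities.
If $X$ is a component of $C\setminus\Omega^*$, then it is derivable.
Otherwise, $X$ is a piece of the $i$th track with a neighbor in $A_i^*$, for some $i$.
It has no neighbor in $A_i^0$, as it would then lie in $C_i(A_i)$.
So $X$ is a part of $A_i^*$, and it is marked.
Hence the algorithm marks $C$.
\end{proof}

\begin{theorem}\label{thm:poly}
There is a polynomial-time algorithm that decides whether $\tin(G)\leq2$ and, if so, returns a tree decomposition of $G$ whose bags have independence number at most 2.
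\end{theorem}

\begin{proof}
Let $V=\{v_1,\dots,v_n\}$ and $G_i=G[\{v_1,\dots,v_i\}]$.
For $i=1,\dots,n$, we compute a good order of $G_i$ or conclude that none exists.
In the latter case we reject, since $\tin$ does not increase under taking induced subgraphs.

Suppose that we have a good order of $G_{i-1}$, and put $v=v_i$.
By Lemma~\ref{lem:peo}, if $G_i$ has a good order, then it has one ending with $v$.
So $\tin(G_i)\leq2$ if and only if all components of $G_i-v$ are feasible in $G_i$.
Obtain $G^+$ from $G_i$ by adding a vertex $v'$ adjacent only to $v$.
This changes no bag of a prefix order on a component $C$ of $G_i-v$.
Moreover, $C$ is a block of $G^+$: an opposite component is $\{v'\}$ if $N(C)=\{v\}$, and it is the component of $G^+$ containing $v$ if $N(C)=\emptyset$.

Append $v'$ to the good order of $G_{i-1}$ to get a good order $\tau$ of $G^+-v$, and run Algorithm~\ref{alg:main} on $(G^+,v,\tau)$.
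By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, a component of $G_i-v$ is marked if and only if it is feasible.
If all are marked, then their good orders followed by $v$ form a good order of $G_i$.
At the end, a clique tree of the triangulation from Lemma~\ref{lem:peo} is the required decomposition.
\end{proof}

The \emph{induced matching treewidth} $\tmu(G)$ is the least $k$ such that $G$ has a tree decomposition in which no bag meets every edge of an induced matching of size $k+1$.
It is linked to $\tin$ by two identities that we take from Lima et al.~\cite{lima}; we include their short proofs for completeness.

\begin{corollary}
Deciding whether $\tmu(G)\leq k$ takes polynomial time for $k\leq2$ and is NP-complete for every fixed $k\geq3$.
\end{corollary}

\begin{proof}
We may assume that $G$ has no isolated vertices.
Let $L$ be the graph on $E(G)$ in which two edges are adjacent when they touch, so that the independent sets of $L$ are the induced matchings of $G$.
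A decomposition of $G$ gives one of $L$ by replacing each bag with the set of edges that meet it.
Conversely, a decomposition of $L$ gives one of $G$ by replacing each bag with the set of vertices all of whose incident edges lie in it.
This is valid because, for each edge $uw$, the edges at $u$ or $w$ form a clique of $L$.
Hence $\tmu(G)=\tin(L)$, and we can apply Theorem~\ref{thm:poly} (or a chordality test when $k=1$).

For hardness, obtain $G'$ from $G$ by attaching a leaf $u'$ to each vertex $u$.
The pendant edges at an independent set of $G$ form an induced matching, so $\tmu(G')\geq\tin(G)$.
Adding the bags $\{u,u'\}$ to an optimal decomposition of $G$ shows that equality holds, and Theorem~\ref{thm:hard} applies.
Membership in NP is clear for fixed $k$.
\end{proof}

\section{Conclusion}

We determined the complexity of recognizing graphs of tree-independence number at most $k$ for every fixed $k$.
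The problem is solvable in polynomial time for $k\leq2$ and is NP-complete for $k\geq3$, and the same holds for induced matching treewidth.
The two sides differ in one simple respect.
When $k=2$, the non-neighbors of a vertex within a bag form a clique, so every local choice constrains all of the undecided vertices.
When $k=3$, the extra room lets a test involve three vertices and ignore the rest.

Our algorithm is far from practical.
We made no effort to reduce its exponent, which is several dozen, and a fast algorithm or a structural description of these graphs would be of interest.
The best approximation ratio achievable in XP time also remains unknown; it lies between $4/3$ and $8$.

\end{document}
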